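\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mm}{\mathrm m}
\newcommand{\oo}{\mathrm o}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}

\title[Second-order regularity for Bingham fluids]{Second-order regularity and its loss for flows of Bingham fluids in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularity up to the boundary of solutions of the Bingham system
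\[
-\dv\Big(2Du+a(x)\frac{Du}{|Du|}\Big)+\nabla\pi=f,\qquad \dv u=0\quad\text{in }\Omega,
\]
where $\Omega\subset\mathbb R^N$, $N\ge2$, is a smooth bounded domain and the yield stress $a\geq 0$ is Lipschitz continuous. Under the no-slip condition, the implication
\[
f\in L^2(\Omega)\quad\Longrightarrow\quad u\in W^{2,2}(\Omega)
\]
is shown to hold if and only if $a=0$ on $\partial\Omega$. Thus it fails for the classical Bingham fluid in every smooth domain. The solution always lies in $W^{2,q}(\Omega)$ for $q<\frac43$, but it may lie in no $W^{2,q}(\Omega)$ with $q>\frac{11}{6}$. Under the perfect slip condition the implication holds for every $a$. The same criterion is obtained for the evolution problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $\Omega$ is a bounded domain in $\mathbb R^N$, $N\ge2$, with $C^\infty$ boundary and outer unit normal $\nu$. Our subject is the system
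\begin{equation}\label{eq:main}
-\dv\mathcal S+\nabla\pi=f,\qquad \dv u=0,\qquad \mathcal S=2Du+a(x)\frac{Du}{|Du|}\qquad\text{in }\Omega,
\end{equation}
which governs the slow motion of a Bingham fluid. Here $u$ is the velocity, $Du$ its symmetric gradient, $\pi$ the pressure, and $a\ge0$ the yield stress. Where $Du=0$, the quotient $Du/|Du|$ stands for a symmetric matrix of norm at most one. We impose either the no-slip condition
\begin{equation}\label{eq:noslip}
u=0\quad\text{on }\partial\Omega,
\end{equation}
or the perfect slip condition
\begin{equation}\label{eq:slip}
u\cdot\nu=0,\qquad \mathcal S\nu\parallel\nu\quad\text{on }\partial\Omega.
\end{equation}
The classical model is \eqref{eq:main}, \eqref{eq:noslip} with a constant $a>0$. The tensor $\mathcal S$ is a double phase flux with exponents $2$ and $1$ and modulating coefficient $a$.

For a flow along a straight pipe the problem reduces to the scalar equation
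\begin{equation}\label{eq:pipe}
-\Delta u-g\dv\frac{\nabla u}{|\nabla u|}=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\qquad g=\mathrm{const}>0.
\end{equation}
Brezis \cite{Brezis71} proved in 1971 that the solution of \eqref{eq:pipe} is in $W^{2,2}(\Omega)$ whenever $f\in L^2(\Omega)$. The weak theory of the full system was built at the same time by Duvaut and Lions \cite{DL}, but the analogue of Brezis' theorem has remained open. This property is needed to obtain solutions of the evolution problem in $L^2(0,T;W^{2,2})$, and $W^{2,2}$-regularity is a customary hypothesis in finite element error estimates.

The interior regularity, including $u\in W^{2,2}_{loc}$, is developed by Fuchs and Seregin \cite{FS}. Kim \cite{Kim} obtained global estimates on the first derivatives from the $L^r$-theory of the Stokes system. The closest work is that of Fukao and Kashiwabara \cite{FK}, see also \cite{Kashiwabara}. They record the boundary regularity as an open question and prove it under perfect slip, for a yield stress that vanishes on $\partial\Omega$.

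More is known when the singular phase has an exponent $p>1$. Berselli and R\r u\v zi\v cka \cite{BR} proved $u\in W^{2,2}(\Omega)$ under \eqref{eq:noslip} for $\mathcal S=Du+(\delta+|Du|)^{p-2}Du$, $1<p<2$, $\delta>0$, $N=3$, with a bound depending on $\delta$. For other power-law models we refer to \cite{BKR} (no-slip) and \cite{KT} (perfect slip).

\medskip
Two questions are treated here.

- For which yield stresses and boundary conditions does $f\in L^2(\Omega)$ imply $u\in W^{2,2}(\Omega)$?

- If the implication fails, are the second derivatives still integrable up to the boundary?
\medskip

We start from the method of Arora and Shmarev \cite{AS} for scalar parabolic double phase equations. They use Galerkin's approximations in a basis of eigenfunctions, so that the Laplacian is an admissible multiplier. The resulting boundary and lower-order terms are absorbed into the second-order dissipation by means of trace inequalities and global higher integrability. We carry this scheme over to \eqref{eq:main}, with the Stokes operator as the multiplier. Incompressibility produces a second, nonlocal, boundary term. Both terms can be absorbed under \eqref{eq:slip}, and also under \eqref{eq:noslip} if $a$ vanishes on the wall.

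In the remaining case we damp the multiplier near the wall and control the boundary term through the higher integrability of the stress. We then show that some damping is unavoidable, by constructing a solution with infinitely many thin boundary layers. The balance of forces in each layer is a linearized form of Oldroyd's viscoplastic boundary-layer equation \cite{Oldroyd}, see also \cite{BCHHM}.

The contributions of the paper are the following.
\begin{itemize}
\item Under the no-slip condition, $W^{2,2}$-regularity holds for all $f\in L^2(\Omega)$ if and only if $a=0$ on $\partial\Omega$. In particular, Brezis' theorem does not extend to the Bingham system in any smooth domain.
\item For every $a$ the solution of the no-slip problem has second derivatives in $L^q(\Omega)$, $q<\frac43$.
\item Under the perfect slip condition, $W^{2,2}$-regularity holds without the assumption that $a$ vanishes on $\partial\Omega$.
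\end{itemize}

\section{Assumptions and results}

\subsection{The function spaces}
The norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$ are denoted by $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$. Matrices carry the Euclidean norm, $(\nabla u)_{ij}=\partial_ju_i$, $\odot$ is the symmetrized tensor product, and repeated indices are summed. We fix a function $d\in C^\infty(\overline\Omega)$ that is positive in $\Omega$ and equals the distance to $\partial\Omega$ near $\partial\Omega$. We also fix $\omega\in C^\infty(\mathbb R;[0,1])$ with $\omega=1$ on $(-\infty,1]$ and $\omega=0$ on $[2,\infty)$. Set
\[
V_0=\{v\in W^{1,2}_0(\Omega)^N:\dv v=0\},\qquad V_\nu=\{v\in W^{1,2}(\Omega)^N:\dv v=0,\ v\cdot\nu=0\text{ on }\partial\Omega\}.
\]
We write $V=V_0$ in the case \eqref{eq:noslip} and $V=V_\nu$ in the case \eqref{eq:slip}.

\subsection{Main results}
The data satisfy
\begin{equation}\label{eq:data}
a\in C^{0,1}(\overline\Omega),\qquad a\ge0,\qquad f\in L^2(\Omega)^N,\qquad K:=\|f\|_2+\|a\|_{1,\infty}.
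\end{equation}

\begin{definition}
A field $u\in V$ is a \textbf{solution} of \eqref{eq:main} if there is a measurable symmetric matrix field $\lambda$ such that
\begin{enumerate}
\item $|\lambda|\le1$ and $\lambda:Du=|Du|$ a.e. in $\Omega$,
\item $\int_\Omega(2Du+a\lambda):D\phi\,dx=\int_\Omega f\cdot\phi\,dx$ for every $\phi\in V$.
\end{enumerate}
\end{definition}

The solutions are exactly the minimizers of $\int_\Omega(|Dv|^2+a|Dv|-f\cdot v)\,dx$ on $V$, cf. \cite[Ch.~VI]{DL}. For $V=V_0$ the solution exists, is unique, and satisfies $\|u\|_{1,2}\le C\|f\|_2$.

\begin{theorem}[Second-order regularity]\label{th:H2}
Let \eqref{eq:data} hold. Assume either that $V=V_\nu$, or that $V=V_0$ and $a=0$ on $\partial\Omega$. Then every solution satisfies
\[
\|u\|_{2,2}\le C(\Omega)\,(K+\|u\|_2).
\]
\end{theorem}

\begin{theorem}[Weighted regularity]\label{th:weight}
Let \eqref{eq:data} hold and $V=V_0$. Then for every $\mu\in(\frac12,1]$
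\begin{equation}\label{eq:weight}
\int_\Omega d^{\mu}|\nabla^2u|^2\,dx\le C(\Omega,\mu)K^2 .
\end{equation}
Consequently, $\|u\|_{2,q}\le C(\Omega,q)K$ for $1\le q<\frac43$.
\end{theorem}

The principal result is the next one.

\begin{theorem}[Loss of regularity]\label{th:loss}
Let $V=V_0$, and let $a\geq 0$ be Lipschitz continuous and positive at some point of $\partial\Omega$. There exists $f\in L^2(\Omega)^N$ such that the solution satisfies
\[
u\in C^1(\overline\Omega),\qquad u\notin W^{2,q}(\Omega)\quad\text{for every }q>\tfrac{11}{6}.
\]
\end{theorem}

Consider also the evolution problem, in which $f$ is replaced by $f-u_t$ and $u(0)=u_0$. It is the gradient flow of a convex functional. For $u_0\in V$ and $f\in L^2(0,T;L^2(\Omega))$ it has a unique solution with $u_t\in L^2(0,T;L^2(\Omega))$, see \cite[Th.~3.6]{Brezis73}. Theorem \ref{th:H2} therefore applies at almost every instant, while the field of Theorem \ref{th:loss} is a time-independent solution. This gives the following criterion.

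\begin{corollary}
Under the no-slip condition the following statements are equivalent:
\begin{enumerate}
\item $a=0$ on $\partial\Omega$;
\item the solution of \eqref{eq:main} is in $W^{2,2}(\Omega)$ for every $f\in L^2(\Omega)$;
\item the solution of the evolution problem is in $L^2(0,T;W^{2,2}(\Omega))$ for all $u_0\in V$, $f\in L^2(0,T;L^2(\Omega))$.
\end{enumerate}
Under the perfect slip condition, {\rm(3)} holds for every $a$ as in \eqref{eq:data}.
\end{corollary}

The paper is arranged as follows. Section \ref{sec:aux} recalls the linear theory and derives the higher integrability of the stress. The boundary terms are estimated in Section \ref{sec:traces}, and Theorem \ref{th:H2} is deduced in Section \ref{sec:reg}. Section \ref{sec:apriori} contains the proof of Theorem \ref{th:weight}. Theorem \ref{th:loss} is proved in Section \ref{sec:singular}, which can be read independently.

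\section{Auxiliary propositions}\label{sec:aux}

\begin{proposition}[{\cite[Th.~IV.6.1]{Galdi}}]\label{pro:stokes}
Let $(v,p)\in V_0\times L^2(\Omega)$ solve $-\Delta v+\nabla p=g$, with $\int_\Omega p\,dx=0$. If $g\in L^2$, then $\|v\|_{2,2}+\|p\|_{1,2}\le C\|g\|_2$. If $g=\dv G$ with $G\in L^r$, $2\le r<\infty$, then $\|v\|_{1,r}+\|p\|_r\le C_r\|G\|_r$.
\end{proposition}

Let $Q$ be the orthogonal projection of $L^2(\Omega)^N$ onto the gradients. By the regularity theory for the Neumann problem, $Q$ is bounded in each $W^{k,2}(\Omega)^N$. Let $\{w_j\}$ be the eigenfunctions, with respect to the $L^2$ product, of the form $\int_\Omega(u\cdot v+2Du:Dv)\,dx$ on $V$. Put $\mathcal P_m=\operatorname{span}\{w_1,\dots,w_m\}$. The union of the spaces $\mathcal P_m$ is dense in $V$.

\begin{proposition}[\cite{ADN,Galdi,SS}]\label{pro:basis}
Every $v\in\mathcal P_m$ belongs to $C^\infty(\overline\Omega)$ and, if $V=V_\nu$, satisfies $Dv\,\nu\parallel\nu$ on $\partial\Omega$. The operator of the form is $Av=v-\Delta v+Q\Delta v$. It maps $\mathcal P_m$ into itself, and $\|v\|_{2,2}\le C(\Omega)\|Av\|_2$.
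\end{proposition}

Let $u$ be the solution for $V=V_0$. By de Rham's theorem there is $\pi\in L^2(\Omega)$ of zero mean such that the stress $\sigma=2Du+a\lambda-\pi I$ satisfies
\begin{equation}\label{eq:sigma}
\int_\Omega\sigma:\nabla\phi\,dx=\int_\Omega f\cdot\phi\,dx\qquad\forall\phi\in W^{1,2}_0(\Omega)^N.
\end{equation}
Write $[g]=g(x)-g(x')$. The definition of $\lambda$ gives $[\lambda]:[Du]\ge0$. Since $\sigma$ is symmetric and $Du$ is trace-free,
\begin{equation}\label{eq:mon}
[\sigma]:[\nabla u]\ge2|[Du]|^2-|[a]|\,|[Du]|.
\end{equation}

\begin{lemma}[Higher integrability of the stress]\label{le:stress}
For $0\le\kappa<\frac12$ we have $\|d^{-\kappa}\sigma\|_2\le C_\kappa K$.
\end{lemma}

\begin{proof}
As in \cite{Kim}, regard $(u,\pi)$ as a solution of the Stokes system with the force $f+\dv(a\lambda)$. By Proposition \ref{pro:stokes}, $\sigma=\sigma'+\sigma''$ with $\|\sigma'\|_{1,2}+\|\sigma''\|_r\le C_rK$ for every $r<\infty$. The traces of $\sigma'$ on the level surfaces of $d$ near $\partial\Omega$ are bounded in $L^2$ by $CK$, which gives the estimate for $\sigma'$. For $\sigma''$ it follows from H\"older's inequality with $r$ large.
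\end{proof}

\section{Estimates on the boundary terms}\label{sec:traces}

\begin{lemma}\label{le:slip}
Let $V=V_\nu$ and $v\in\mathcal P_m$. Then, with $C=C(\Omega)$,
\[
|Dv:\partial_\nu Dv|\le C|Dv|\,(|v|+|\nabla v|)\quad\text{on }\partial\Omega,\qquad \|Q\Delta v\|_{1,2}\le C\|v\|_{2,2}.
\]
\end{lemma}

\begin{proof}
Extend the normal by $\nu=-\nabla d$ and put $\mathcal K=\nabla\nu$. This matrix is symmetric, and $\mathcal K\nu=0$ on $\partial\Omega$. Let $\tau$ be a smooth tangent field. Differentiating $v\cdot\nu=0$ along $\tau$ and using $\tau\cdot Dv\,\nu=0$, we find
\begin{equation}\label{eq:curv}
\tau\cdot\partial_\nu v=-\nu\cdot\partial_\tau v=\tau\cdot\mathcal Kv\quad\text{on }\partial\Omega.
\end{equation}
Hence
\[
\tau\cdot(\partial_\nu Dv)\tau=\partial_\tau(\tau\cdot\partial_\nu v)+O(|\nabla v|)=O(|v|+|\nabla v|).
\]
This bounds the tangential block of the symmetric matrix $\partial_\nu Dv$. It also bounds the normal-normal entry, because the matrix is trace-free. The mixed entries of $Dv$ vanish, so the first inequality follows.

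The matrices $W=\nabla v-(\nabla v)^T$ and $G=2(\mathcal Kv\otimes\nu-\nu\otimes\mathcal Kv)$ are antisymmetric, and $W\nu=G\nu$ on $\partial\Omega$ by \eqref{eq:curv}. Integration by parts shows that $\dv(W-G)$ is orthogonal to the gradients. Since $\dv W=\Delta v$, we get $Q\Delta v=Q\dv G$, and the second inequality follows.
\end{proof}

\begin{lemma}\label{le:key}
Under the conditions of Theorem \ref{th:H2}, let $v\in\mathcal P_m$, $\delta>0$, and $\Lambda=Dv/\sqrt{\delta^2+|Dv|^2}$. Then
\[
\int_\Omega a\Lambda:\nabla Av\,dx\ge-C(\Omega)\|a\|_{1,\infty}\|v\|_{2,2}.
\]
\end{lemma}

\begin{proof}
By Green's formula the integral equals
\[
\int_\Omega a\,(\Lambda:Dv+\partial_k\Lambda:\partial_kDv)\,dx+\int_\Omega\partial_ka\,\Lambda:\partial_kDv\,dx+P_{\partial\Omega}+P_Q,
\]
where
\[
P_{\partial\Omega}=-\int_{\partial\Omega}a\Lambda:\partial_\nu Dv\,dS,\qquad P_Q=\int_\Omega a\Lambda:\nabla Q\Delta v\,dx.
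\]
The first integral is nonnegative by convexity of $\sqrt{\delta^2+|\cdot|^2}$. The second has the required bound because $|\Lambda|\le1$.

If $V=V_\nu$, Lemma \ref{le:slip} and the trace inequality give
\[
|P_{\partial\Omega}|+|P_Q|\le C\|a\|_\infty\Big(\int_{\partial\Omega}(|v|+|\nabla v|)\,dS+\|v\|_{2,2}\Big)\le C\|a\|_\infty\|v\|_{2,2}.
\]
If $a=0$ on $\partial\Omega$, then $P_{\partial\Omega}=0$ and $a\le C\|a\|_{1,\infty}d$. The field $Q\Delta v$ is a solenoidal gradient, hence harmonic. Caccioppoli's inequality gives $\|d\,\nabla Q\Delta v\|_2\le C\|Q\Delta v\|_2\le C\|v\|_{2,2}$, which bounds $P_Q$.
\end{proof}

\section{The regularized problem: proof of Theorem \ref{th:H2}}\label{sec:reg}

Let $u$ be a solution and $g=f+u$. For $\delta\ge0$ set
\[
\mathcal J_\delta(v)=\int_\Omega\Big(\tfrac12|v|^2+|Dv|^2+a\sqrt{\delta^2+|Dv|^2}-g\cdot v\Big)dx.
\]
Then $u$ is the unique minimizer of $\mathcal J_0$ on $V$. Let $u_m$ minimize $\mathcal J_{1/m}$ on $\mathcal P_m$. We test its Euler equation with $Au_m\in\mathcal P_m$ and apply Lemma \ref{le:key}:
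\[
\|Au_m\|_2^2\le\|g\|_2\|Au_m\|_2+C\|a\|_{1,\infty}\|u_m\|_{2,2}.
\]
By Proposition \ref{pro:basis}, $\|u_m\|_{2,2}\le C(K+\|u\|_2)$. Let $\tilde u$ be a weak limit point in $W^{2,2}$. Since $|\mathcal J_{1/m}-\mathcal J_0|\le\|a\|_1/m$, we have $\mathcal J_0(\tilde u)\le\mathcal J_0(v)$ for all $v\in\bigcup_m\mathcal P_m$, and by density for all $v\in V$. Thus $\tilde u=u$. \qed

\section{A priori estimates under the no-slip condition}\label{sec:apriori}

In this section $V=V_0$.

\subsection{Tangential derivatives}
We use the classical method of tangential differences, cf. \cite{BKR,BR}.

\begin{lemma}\label{le:tan}
Let $X\in C^\infty(\overline\Omega)^N$ be solenoidal and tangent to $\partial\Omega$. Then $\|(X\cdot\nabla)\nabla u\|_2\le C_XK$. In particular, $u\in W^{2,2}_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
The flow $T_h$ of $X$ preserves $\Omega$ and the Lebesgue measure. Put $g_h=g\circ T_h$ and $\delta_hg=(g_h-g)/h$, and write $\nabla T_h=I+hM_h$, with $M_h$ smooth in $(h,x)$. We have $\nabla\delta_hu=\delta_h\nabla u+(\nabla u)_hM_h$. Korn's inequality for $\delta_hu\in W_0^{1,2}$ therefore gives
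\begin{equation}\label{eq:korn}
\|\nabla\delta_hu\|_2+\|\delta_h\nabla u\|_2\le C(\|\delta_hDu\|_2+K).
\end{equation}
The function $\phi=-\delta_{-h}\delta_hu$ is admissible in \eqref{eq:sigma}. It satisfies $\|\phi\|_2\le C\|\nabla\delta_hu\|_2$ and
\[
\nabla\phi=-\delta_{-h}\delta_h\nabla u-(\delta_h\nabla u)M_h-(\delta_{-h}\nabla u)M_{-h}-\nabla u\,\frac{M_h-M_{-h}}{h}.
\]
Since $\|\delta_{-h}g\|_2=\|\delta_hg\|_2$ and $\|\sigma\|_2\le CK$, it follows that
\[
\int_\Omega\delta_h\sigma:\delta_h\nabla u\,dx\le CK(\|\delta_hDu\|_2+K).
\]
By \eqref{eq:mon} and \eqref{eq:korn}, $\|\delta_h\nabla u\|_2\le CK$, and we let $h\to0$. For the last assertion take $X$ compactly supported and equal to a constant vector on a given small ball.
\end{proof}

\subsection{Weighted estimate. Proof of Theorem \ref{th:weight}}
Let $0\le\eta\in C_0^\infty(\Omega)$, and let now $\delta_h$ be the difference quotient in the direction $x_k$. Take $\phi=-\delta_{-h}(\eta\,\delta_hu)$ in \eqref{eq:sigma}:
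\[
\int_\Omega\eta\,\delta_h\sigma:\delta_h\nabla u\,dx=\int_\Omega\big(\sigma_{ij}\,\delta_{-h}(\partial_j\eta\,\delta_hu_i)-f\cdot\delta_{-h}(\eta\,\delta_hu)\big)dx.
\]
We apply \eqref{eq:mon}, let $h\to0$ using $u\in W^{2,2}_{loc}$, and sum over $k$. We then subtract \eqref{eq:sigma} with $\phi=\partial_k\eta\,\partial_ku$. The second derivatives of $\eta$ cancel, and
\[
2\int_\Omega\eta|\nabla Du|^2dx\le C\int_\Omega\eta\,(|f|+K)|\nabla^2u|\,dx+\int_\Omega\sigma_{ij}\,(\partial_j\eta\,\partial_k-\partial_k\eta\,\partial_j)\partial_ku_i\,dx.
\]
Choose $\eta=\varphi(d)$ with $\varphi(t)=t^\mu(1-\omega(t/\epsilon))$, so that $|\varphi'(t)|\le Ct^{\mu-1}$ uniformly in $\epsilon$. Then
\[
\partial_j\eta\,\partial_k-\partial_k\eta\,\partial_j=\varphi'(d)\,X_{jk}\cdot\nabla,\qquad X_{jk}=\partial_jd\,e_k-\partial_kd\,e_j .
\]
The fields $X_{jk}$ are solenoidal and tangent to $\partial\Omega$. By Lemmas \ref{le:tan} and \ref{le:stress}, the last integral is at most $CK\|d^{\mu-1}\sigma\|_2\le CK^2$. Because $|\nabla^2u|\le3|\nabla Du|$ pointwise, Young's inequality yields $\int_\Omega\eta|\nabla^2u|^2dx\le CK^2$. Letting $\epsilon\to0$ we obtain \eqref{eq:weight}. H\"older's inequality then bounds $\|\nabla^2u\|_q$ for $q<2/(1+\mu)$. \qed

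\section{The singular solution}\label{sec:singular}

We first describe the mechanism informally. We start from a shear flow whose rate vanishes at the wall. The fluid is then close to the yield limit and transmits normal stress along the lines perpendicular to the wall. A force that oscillates on a scale $w$ and acts up to a height $L\gg w$ accumulates into an oscillating pressure.

Off the wall, the tangential gradient of this pressure is balanced by the plastic stress. On the wall the no-slip condition fixes the direction of $Du$, so the balance passes to the viscous stress in a sublayer of thickness $h\ll w$. An added mean flow makes this sublayer thick enough to dominate the norm of $\nabla^2u$.

\subsection{Coordinates and stream functions}
Assume that $0\in\partial\Omega$, $a(0)>0$ and $\nu(0)=-e_N$. Let $\mathbf p(\xi)=(\xi,0)+O(|\xi|^2)$, $\xi=(s,z)\in\mathbb R\times\mathbb R^{N-2}$, be semigeodesic coordinates on $\partial\Omega$. This means that $\e=\mathbf p_s$ is a unit vector orthogonal to all $\mathbf p_{z_i}$. For $N=2$ the variable $z$ is absent. Put $\n=-\nu(\mathbf p)$ and
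\[
\Theta(\xi,y)=\omega(8y/R)\,(\mathbf p+y\n)+(1-\omega(8y/R))\,(\xi,y),\qquad |(\xi,y)|<2R,\quad y\ge0.
\]
Since $\nabla\Theta=I+O(R)$, for small fixed $R$ this is a chart of a neighbourhood of $0$ in $\overline\Omega$ on which $a\ge a(0)/2$. It is the identity for $y\ge R/4$. Subscripts $s,z,y$ denote derivatives in this chart, while $\nabla$, $D$, $\dv$, $\Delta$ are Euclidean. With $J=\det\nabla\Theta$, the field
\[
u[\psi]=J^{-1}(\psi_y\Theta_s-\psi_s\Theta_y)
\]
is solenoidal for every $\psi$.

For $y\le R/8$ we have $\Theta_y=\nabla y=\n$. Moreover, $\Theta_s=\nabla s=\e$ at $y=0$. Therefore, for $y\le R/8$,
\begin{equation}\label{eq:strain}
2J\,Du[\psi]=(\psi_{yy}-\psi_{ss})E_0+2\psi_{sy}E_1+\mathcal R[\psi],
\end{equation}
where
\[
E_0=\e\otimes\n+\n\otimes\e,\qquad E_1=\e\otimes\e-\n\otimes\n .
\]
The remainder $\mathcal R[\psi]$ is a linear combination, with fixed smooth matrix coefficients, of
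\[
y\psi_{yy},\quad y\psi_{sy},\quad y\psi_{ss},\quad \psi_y,\quad \psi_s,\quad \psi_{yz_i},\quad \psi_{sz_i}.
\]
Note that $|E_0|=|E_1|=\sqrt2$ and $E_0:E_1=0$.

\subsection{The basic flow}

\begin{lemma}\label{le:basic}
There is a solution $u^0\in V_0\cap C^{1,1}(\overline\Omega)$, with multiplier $\lambda^0$, zero pressure and bounded force $f^0$, with the following property. In some cylinder $\mathcal B_0\times(0,y_0)$, where $\mathcal B_0\subset\mathbb R^{N-1}$ is a ball and $y_0<R/10$,
\[
Du^0\neq0,\qquad u^0=u[\psi^0],\qquad \psi^0=\psi^0(y),\qquad \psi^0_y=H(y)=y^2e^{My},
\]
with a constant $M>0$.
\end{lemma}

\begin{proof}
Let $P=(0,R/2)$ and $\varrho_0=(R^2-|(\xi,y)-P|^2)/(8R)$. Let $\varrho=m(y,\varrho_0)$, where $m$ is the convolution of $\min\{\cdot,\cdot\}$ with a radial mollifier of radius $R/100$. The function $\varrho$ is smooth and has the following properties:
\begin{itemize}
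\item $\varrho\le\min\{y,\varrho_0\}$, and in particular $\varrho\le t_1:=15R/128$ for $y\le R/4$;
\item $\varrho=y$ near the origin, and $\varrho=\varrho_0$ for $y\ge R/4$;
\item $\varrho_y>0$ for $y<R/2$.
\end{itemize}
The solenoidal field $X=u[\varrho]$ is orthogonal to $\nabla\varrho$ and does not vanish for $y<R/2$. For $y\ge R/4$ it is a rigid rotation about the axis $\Sigma=\{s=0,\ y=R/2\}$, so that $DX=0$ there.

Fix $t_2\in(t_1,R/8)$. Let $H$ be nondecreasing and smooth on $(0,\infty)$, with $H=0$ on $(-\infty,0]$, $H(t)=t^2e^{Mt}$ on $[0,t_1]$, and $H$ constant on $[t_2,\infty)$. The field $u^0=H(\varrho)X$, extended by zero, belongs to $V_0\cap C^{1,1}(\overline\Omega)$, and
\[
Du^0=H'(\varrho)Z,\qquad Z=X\odot\nabla\varrho+\frac{\varrho_+}{2+M\varrho_+}\,DX.
\]
For large $M$ we have $Z\ne0$ on the compact set $\{y\le R/4,\ \varrho\ge-R/8\}$. Put $\lambda^0=\eta(\varrho)Z/|Z|$, where $\eta\in C_0^\infty((-R/8,R/8);[0,1])$ equals $1$ on $[0,t_2]$. Then $|\lambda^0|\le1$ and $\lambda^0:Du^0=|Du^0|$. Moreover, $\lambda^0$ vanishes near $P$ and is Lipschitz outside every neighbourhood of $\Sigma$.

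For $y>R/4$ we have $Z/|Z|=\sqrt2\,\mathbf t\odot\mathbf r$, where $\mathbf r=(x-P)/|x-P|$ and $\mathbf t$ is a unit angular field about $\Sigma$. Off $\Sigma$,
\[
2\dv(\mathbf t\odot\mathbf r)=\mathbf t\dv\mathbf r+(\mathbf t\cdot\nabla)\mathbf r=\frac{N\,\mathbf t}{|x-P|}.
\]
Since $\lambda^0$ is bounded and $\Sigma$ has codimension two, $\Sigma$ does not contribute to the distributional divergence. Hence $\dv(a\lambda^0)$ and $f^0=-\Delta u^0-\dv(a\lambda^0)$ are bounded.
\end{proof}

\subsection{The boundary layer}

\begin{lemma}\label{le:block}
Let $\mathcal B\Subset\mathcal B_0$ be a ball, $q\in(\frac{11}6,2]$ and $\delta>0$. There exist a smooth $v\in V_0$ and a Lipschitz function $\pi$, both compactly supported in $\mathcal B\times[0,y_0)$, such that $D(u^0+v)\ne0$ in $\mathcal B\times(0,y_0)$ and
\[
\|v\|_{C^1}+\|\pi\|_\infty+\big\|\Delta v+\dv\big(a(\lambda-\lambda^0)\big)-\nabla\pi\big\|_2\le\delta,\qquad \|\Delta v\|_q\ge\frac1\delta .
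\]
Here $\lambda=D(u^0+v)/|D(u^0+v)|$ in $\mathcal B\times(0,y_0)$, and $\lambda=\lambda^0$ elsewhere.
\end{lemma}

\begin{proof}
Fix $\varsigma\in(0,\frac12)$ such that
\begin{equation}\label{eq:q}
\frac{11+\varsigma}{q}<6-\varsigma.
\end{equation}
For small $\epsilon>0$ set
\begin{gather*}
L=\epsilon^6,\qquad \ell=\epsilon^8,\qquad w=\epsilon^9,\qquad \theta=\epsilon^{3+\varsigma},\qquad Y=y+\ell,\\
\Gamma(y)=\kappa L\Big(\frac LY\Big)^{1-\varsigma},\qquad \gamma=\Gamma(0)=\kappa\,\epsilon^{4+2\varsigma},\qquad h=w\sqrt\gamma=\sqrt\kappa\,\epsilon^{11+\varsigma}.
\end{gather*}
The constant $\kappa\in(0,1)$ is fixed in Step 1. All constants are independent of $\epsilon$. We work in the layer $0<y\le2L$, outside which $v$ and $\pi$ will vanish. In this layer
\begin{equation}\label{eq:scales}
h\le w\le Y\le 3L,\qquad L^3=w^2,\qquad \frac{\theta L}{w}=\epsilon^{\varsigma},\qquad \frac{\theta w}{h}=\frac{\epsilon}{\sqrt\kappa},\qquad \Gamma\ge cL,\qquad \gamma\ell\le\Gamma Y\le CL^2.
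\end{equation}
Fix $\chi,\zeta\in C_0^\infty(\mathcal B;[0,1])$ with $\zeta\not\equiv0$ and $\chi=1$ near $\supp\zeta$. We will take
\[
v=u[\psi^\mm+\psi^\oo+\psi^\ii],
\]
where the three stream functions describe a mean flow, an outer oscillation, and an inner corrector.

\medskip
\textbf{Step 1: the mean flow.} Put
\[
U(y)=\int_0^y\Gamma,\qquad \Phi(y)=\omega(y/L)\int_0^yU,\qquad \psi^\mm=\chi^2\Phi .
\]
Since $\Gamma(y')\le(y'/y)^{\varsigma-1}\Gamma(y)$ for $y'\le y$, we have $U\le y\Gamma/\varsigma$. Thus, with $C$ independent of $\kappa$,
\[
|\Phi|+y|\Phi'|+y^2|\Phi''|\le Cy^2\Gamma,\qquad |\Phi'''|\le C\Gamma/Y .
\]
Fix $\kappa$ so small that $|\Phi''|\le y$ on $[L,2L]$. Recall that $\Phi''=\Gamma$ on $[0,L]$ and that $2y\le H'\le Cy$. The shear rate $b=(\psi^0+\psi^\mm)_{yy}=H'+\chi^2\Phi''$ then satisfies
\[
c\,(y+\chi^2\Gamma)\le b\le C(y+\chi^2\Gamma),\qquad |\nabla b|\le Cb/y .
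\]
By \eqref{eq:strain},
\[
2J\,Du[\psi^0+\psi^\mm]=b\,(E_0+r^\mm),\qquad r^\mm=yM_0+\mathcal R'/b .
\]
Here $M_0$ is a fixed smooth matrix, and $\mathcal R'$ is a combination of $H$, $\chi\Phi'$ and $\Phi$ with fixed smooth coefficients. Hence $|\mathcal R'|+y|\nabla\mathcal R'|\le Cy(y+\chi\Gamma)$. Using $\Gamma\le\gamma$ we get
\begin{equation}\label{eq:rm}
\frac{|r^\mm|}{y}+|\nabla r^\mm|\le C\Big(1+\frac{\chi\gamma}{y+\chi^2\gamma}\Big).
\end{equation}
In particular, $|r^\mm|\le C\gamma$ and $\int_0^{2L}|\nabla r^\mm|^2dy\le C(L+\gamma)$. It follows that $\lambda^\mm=(E_0+r^\mm)/|E_0+r^\mm|$ is well defined, and that
\begin{equation}\label{eq:mean}
\int_{\mathcal B\times(0,2L)}\Big(|\Delta u[\psi^\mm]|^2+|\dv(a\lambda^\mm)|^2+|\dv(a\lambda^0)|^2\Big)d\xi\,dy\le C\Big(\frac{\gamma^2}{\ell}+L+\gamma\Big)\to0
\end{equation}
as $\epsilon\to0$.

\medskip
\textbf{Step 2: the oscillating part.} Let $k(\xi)$ be the mollification, at the scale $w$, of the Lipschitz function $(2\sqrt2\,aJ)^{-1/2}|_{y=0}$. Then $c\le k\le C$, $|\nabla^jk|\le C_jw^{1-j}$ for $j\ge1$, and
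\begin{equation}\label{eq:k}
\Big|2\sqrt2\,a-\frac1{Jk^2}\Big|\le Cw\qquad\text{for }y\le2w.
\end{equation}
Define
\[
\psi^\oo=\theta w\,\zeta\sin\frac sw\;\omega\Big(\frac yL\Big)\,(U-\gamma hk),\qquad
\psi^\ii=\theta w\,\zeta\sin\frac sw\;\omega\Big(\frac yw\Big)\,\gamma hk\,e^{-y/(hk)} .
\]
The sum $\psi^\oo+\psi^\ii$ and its $y$-derivative vanish at $y=0$. The same is true of $\psi^\mm$, so $v\in V_0$.

Let $\mathcal E=e^{-y/(2h\sup k)}$. For all $i,j\ge0$,
\begin{equation}\label{eq:symbol}
|\nabla_\xi^i\partial_y^j\psi^\oo|\le C_{ij}\frac{\theta w\,\Gamma Y}{w^iY^j},\qquad
|\nabla_\xi^i\partial_y^j\psi^\ii|\le C_{ij}\frac{\theta w\,\gamma h}{w^ih^j}\,\mathcal E .
\end{equation}
The same bounds hold with $\nabla_z\psi^\oo$, $\nabla_z\psi^\ii$ in place of $\psi^\oo$, $\psi^\ii$, because $\nabla k$ is bounded.

Until the end of Step 4 we assume $\xi\in\supp\zeta$. There $b$ depends only on $y$, $c\Gamma\le b\le C\Gamma$, and $|b'|\le C\Gamma/Y$. By \eqref{eq:rm}, also $|r^\mm|\le Cy$ and $|\nabla r^\mm|\le C$.

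Call a term \emph{negligible} if it is bounded by
\[
C\Big(\frac\theta L+\epsilon\,\frac\theta w\,\mathcal E\Big),
\]
and write $\simeq$ for equality up to such terms. Bounded terms are negligible. The $L^2$-norm of a negligible term over the layer is at most
\begin{equation}\label{eq:negl}
C\Big(\frac{\theta}{\sqrt L}+\frac{\epsilon\theta\sqrt h}{w}\Big)\le C(\epsilon^\varsigma+\epsilon^{1/2})\to0 .
\end{equation}

Put
\[
F=\frac\theta w\,\zeta\sin\frac sw\;\omega\Big(\frac yw\Big)e^{-y/(hk)},\qquad\text{so that}\qquad \psi^\ii=w^2\gamma hk\,F .
\]
In $\psi^\ii_{ssy}$ and $\psi^\ii_{yyy}$, the terms in which $\zeta$, $k$ or $\omega$ is differentiated gain a factor $w$ or $h/w$, and both factors are at most $\epsilon$. Since $h^2=w^2\gamma$,
\begin{equation}\label{eq:leading}
\gamma^{-1}\psi^\ii_{ssy}\simeq F,\qquad \psi^\ii_{yyy}\simeq-k^{-2}F .
\end{equation}
By \eqref{eq:symbol} and \eqref{eq:scales}, the derivatives of $\psi^\oo$ of order at most three are bounded by $C\theta L^2/w^2=C\theta/L$. Those of $\psi^\ii$, except $\psi^\ii_{yyy}$, are bounded by $C\theta\gamma\mathcal E/h=C\sqrt\gamma\,\theta\mathcal E/w$. Consequently,
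\begin{equation}\label{eq:viscous}
\Delta u[\psi^\oo+\psi^\ii]\simeq-\frac{F}{Jk^2}\,\e .
\end{equation}

\medskip
\textbf{Step 3: the direction of the strain.} For $*\in\{\oo,\ii\}$ set
\[
\alpha^*=\frac{2\psi^*_{sy}}{b},\qquad \beta^*=\frac{\psi^*_{yy}-\psi^*_{ss}}{b},\qquad r^*=\frac{\mathcal R[\psi^*]}{b},
\]
and let $\beta=\beta^\oo+\beta^\ii$. We use the notation
\begin{align*}
g=O_\oo(B)\quad&\text{if}\quad |g|+w|g_s|+|\nabla_zg|+Y|g_y|\le CB,\\
g=O_\ii(B)\quad&\text{if}\quad |g|+w|g_s|+|\nabla_zg|+h|g_y|\le CB\,\mathcal E\ \text{ and }\ g=0\text{ for }y\ge2w.
\end{align*}
From \eqref{eq:symbol} and \eqref{eq:scales} we read off
\begin{gather}
\alpha^\oo=O_\oo(\theta),\qquad \beta^\oo=O_\oo(\theta Y/w),\qquad \alpha^\ii=O_\ii(\theta),\qquad \beta^\ii=O_\ii(\epsilon),\label{eq:ab}\\
|r^\oo|+w|\nabla r^\oo|\le C\theta Y^2/w,\qquad |r^\ii|+h|\nabla r^\ii|\le C\theta w.\notag
\end{gather}
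In particular, $|\beta|\le C\epsilon^\varsigma$. By \eqref{eq:strain},
\begin{equation}\label{eq:full}
2J\,D(u^0+v)=b\,(1+\beta)\,(E_0+tE_1+r),\qquad t=\frac{\alpha^\oo+\alpha^\ii}{1+\beta},\qquad r=\frac{r^\mm+r^\oo+r^\ii}{1+\beta}.
\end{equation}
Since $Y\le2\ell$ on the support of $\beta^\ii$, and $\varsigma<\frac12$,
\begin{equation}\label{eq:r}
|r|\le CY\le C\theta,\qquad |\nabla r|\le C\Big(1+\frac{\theta L^2}{w^2}+\frac{\epsilon\ell}{h}\Big)\le C\frac\theta L .
\end{equation}
Split $t=t^\oo+t^\ii$, where
\[
t^\oo=\frac{\alpha^\oo}{1+\beta^\oo}=O_\oo(\theta),\qquad t^\ii=\frac{\alpha^\ii-t^\oo\beta^\ii}{1+\beta}=O_\ii(\theta).
\]
As $t$, $r$ and $\beta$ are small, \eqref{eq:full} shows that $D(u^0+v)\neq0$. We claim that
\begin{equation}\label{eq:t}
t^\oo_y\simeq0,\qquad t^\ii_s\simeq2F .
\end{equation}

For $y\ge L$ the first relation follows from $t^\oo=O_\oo(\theta)$. For $y\le L$ we have
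\[
\alpha^\oo=2\theta w\Big(\zeta\sin\frac sw\Big)_s\,\frac{\Gamma}{\Gamma+H'},\qquad
\Big|\Big(\frac{\Gamma}{\Gamma+H'}\Big)'\Big|=\frac{|\Gamma'H'-\Gamma H''|}{(\Gamma+H')^2}\le\frac C\Gamma\le\frac CL .
\]
Together with $|\beta^\oo_y|\le C\theta/w\le C/L$, this gives $|t^\oo_y|\le C\theta/L$.

For the second relation it suffices to consider $y\le2w$. There $y/\ell\le2\epsilon$, so that $b=\gamma(1+O(\epsilon))$. By \eqref{eq:ab}, also $|\beta|+w|\beta_s|\le C\epsilon$. Hence $t^\ii_s\simeq\alpha^\ii_s\simeq2\gamma^{-1}\psi^\ii_{ssy}$, and \eqref{eq:leading} applies.

\medskip
\textbf{Step 4: the pressure and the cancellation.} By \eqref{eq:full},
\[
\lambda=\frac{E_0+tE_1+r}{|E_0+tE_1+r|}=\frac{E_0+tE_1}{\sqrt2}+\mathcal Q(x,t,r),
\]
where $\mathcal Q$ is smooth for small $(t,r)$. Since $E_0:E_1=0$, we have $\partial_t\mathcal Q(x,0,0)=0$. By \eqref{eq:r}, the gradient of $x\mapsto\mathcal Q(x,t(x),r(x))$ is bounded by
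\[
C\big(1+|\nabla r|+(|t|+|r|)|\nabla t|\big)\le C\Big(\frac\theta L+\frac{\theta^2}{w}+\frac{\theta^2}{h}\mathcal E\Big),
\]
which is negligible by \eqref{eq:scales}. Define
\[
\pi=\frac{a}{\sqrt2}\,(t^\oo-t^\ii),
\]
extended by zero. As $a$, $E_0$ and $E_1$ are Lipschitz,
\[
\dv(a\lambda)-\nabla\pi\simeq\frac a{\sqrt2}\big((E_1-I)\nabla t^\oo+(E_1+I)\nabla t^\ii\big).
\]
Here $\nabla t^*=t^*_s\e+t^*_y\n+O(y|t^*_s|+|\nabla_zt^*|)$, and the last term is bounded. Since $E_1\e=\e$ and $E_1\n=-\n$, the large derivatives $t^\oo_s$ and $t^\ii_y$ drop out. By \eqref{eq:t},
\[
\dv(a\lambda)-\nabla\pi\simeq\sqrt2\,a\,(t^\ii_s\,\e-t^\oo_y\,\n)\simeq2\sqrt2\,aF\,\e .
\]
Adding \eqref{eq:viscous} and using \eqref{eq:k}, we arrive at
\begin{equation}\label{eq:cancel}
\Delta u[\psi^\oo+\psi^\ii]+\dv(a\lambda)-\nabla\pi\simeq\Big(2\sqrt2\,a-\frac1{Jk^2}\Big)F\,\e\simeq0 .
\end{equation}

\medskip
\textbf{Step 5: conclusion.} For $\xi\notin\supp\zeta$ we have $v=u[\psi^\mm]$, $\lambda=\lambda^\mm$ and $\pi=0$. Therefore \eqref{eq:mean}, \eqref{eq:cancel} and \eqref{eq:negl} give
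\[
\big\|\Delta v+\dv\big(a(\lambda-\lambda^0)\big)-\nabla\pi\big\|_2\to0\qquad\text{as }\epsilon\to0.
\]
Moreover, $\|v\|_{C^1}\le C\gamma\to0$ and $\|\pi\|_\infty\le C\theta\to0$. On the other hand, \eqref{eq:viscous}, \eqref{eq:mean} and \eqref{eq:negl} yield
\[
\|\Delta v\|_q\ge c\|F\|_q-o(1)\ge c\,\frac\theta w\,h^{1/q}-o(1)=c'\epsilon^{\varsigma-6+\frac{11+\varsigma}{q}}-o(1),
\]
which tends to infinity by \eqref{eq:q}. It remains to take $\epsilon$ small.
\end{proof}

\subsection{Loss of regularity. Proof of Theorem \ref{th:loss}}
Choose disjoint balls $\mathcal B_j\Subset\mathcal B_0$ and exponents $q_j\in(\frac{11}6,2]$ with $q_j\to\frac{11}6$. Let $v_j,\pi_j,\lambda_j$ be given by Lemma \ref{le:block} for $\mathcal B_j$, $q_j$ and $\delta=2^{-j}$. The fields $\lambda_j-\lambda^0$ are smooth inside $\Omega$, so the equality
\[
f_j:=-\Delta v_j-\dv\big(a(\lambda_j-\lambda^0)\big)+\nabla\pi_j
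\]
holds both almost everywhere and in the sense of distributions. Set
\[
u=u^0+\sum_jv_j,\qquad \lambda=\lambda^0+\sum_j(\lambda_j-\lambda^0),\qquad \pi=\sum_j\pi_j,\qquad f=f^0+\sum_jf_j .
\]
The terms of each series have disjoint supports. The first series converges in $C^1(\overline\Omega)$, and the other three converge in $L^2(\Omega)$. Thus $u\in V_0$, $|\lambda|\le1$, $\lambda:Du=|Du|$, and
\[
-\dv(2Du+a\lambda)+\nabla\pi=f\in L^2(\Omega)^N
\]
in the sense of distributions. Hence $u$ is the solution of \eqref{eq:main}, \eqref{eq:noslip}.

Finally, let $q>\frac{11}6$. For all large $j$ we have $q_j\le q$, and therefore
\[
\|\Delta(u-u^0)\|_q\ge\|\Delta v_j\|_q\ge c\|\Delta v_j\|_{q_j}\ge c\,2^j .
\]
Since $\Delta u^0$ is bounded, $u\notin W^{2,q}(\Omega)$. \qed

\begin{remark}[Regularized models]
Replace $|Dv|$ in the plastic part of the energy by $\sqrt{\delta^2+|Dv|^2}$. The minimizers converge to $u$ in $V_0$ as $\delta\to0$. For the force of Theorem \ref{th:loss}, they are therefore unbounded in $W^{2,q}(\Omega)$ for every $q>\frac{11}6$.
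\end{remark}

\begin{remark}[Questions left open]
Let $a\not\equiv0$ on $\partial\Omega$. Theorems \ref{th:weight} and \ref{th:loss} place the critical exponent for the integrability of $\nabla^2u$ in $[\frac43,\frac{11}6]$, but we have not determined it. The force in Theorem \ref{th:loss} is only shown to be square integrable, and we do not know whether $u\in W^{2,2}(\Omega)$ for bounded or smooth $f$.
\end{remark}

\end{document}
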